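\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LO}{L^1(\G)}
\newcommand{\LT}{L^2(\G)}
\newcommand{\LI}{L^\infty(\G)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\ten}{\otimes}
\newcommand{\oten}{\overline{\otimes}}
\newcommand{\pten}{\widehat{\otimes}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
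\newcommand{\wt}{\widetilde}

\begin{document}

\title[Injectivity and hyperfiniteness of quantum group actions]{Injectivity and hyperfiniteness of quantum group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an equivariant form of the theorem of Connes that injective von Neumann algebras are hyperfinite. Let a second countable locally compact quantum group $\G$ act on a von Neumann algebra $M$ with separable predual. We show that $M$ is an injective operator module over $L^1(\G)$ if and only if the stabilized action is a weak closure of the infinite tensor power of the regular representation, if and only if $M$ is the Poisson boundary of a matrix random walk on $\G$. For groups, this describes all amenable actions on injective von Neumann algebras up to stabilization. The proof rests on a Govorov--Lazard theorem: over a separable completely contractive Banach algebra $A$, the separable flat operator modules are exactly the direct limits of sequences of modules $A_+\pten T_n$.
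\end{abstract}

\maketitle

\section{Introduction}

Injectivity of a von Neumann algebra is an extension property, and does not by itself say how the algebra is built. The theorem of Connes \cite{Co}, completed in the non-factor case by Choi and Effros \cite{CE} and Elliott, supplies the answer: an injective algebra with separable predual is generated by an increasing sequence of finite-dimensional subalgebras.

For dynamical systems the extension property is well understood. An action of a locally compact quantum group $\G$ on a von Neumann algebra $M$ makes $M$ an operator module over $\LO$, and injectivity of this module is a form of amenability. The module $\LI$ is injective exactly when $\widehat{\G}$ is amenable \cite{C1}. When $\G$ is a group, $M$ is an injective module exactly when $M$ is an injective algebra and the action is amenable \cite{BC}. See \cite{DR,DCDR} for the quantum theory.

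Crann \cite{C2} asked for a local description of this kind of injectivity, modelled on the theorem of Connes. He introduced semi-discreteness of modules, and proved that it agrees with injectivity for crossed products of injective algebras by groups, and that for $\LI$ it is equivalent to co-amenability of $\G$. Semi-discreteness cannot describe all injective actions, since it already fails for the trivial action of $\Z$ on $\C$ (Example \ref{ex:Z}). We show that hyperfiniteness does describe all of them, for every second countable $\G$.

Put $\E=\LT\ten\ell^2$, and equip it with the regular representation $W\ten 1$. The \emph{stabilization} of $M$ is $\B(\E)\oten M$ with the diagonal action. An action is of \emph{regular product type} if the algebra is generated by commuting copies $B_1,B_2,\dots$ of $\B(\E)$, and on each $B_1\vee\dots\vee B_k$ the action is implemented by the $k$-fold tensor power of the regular representation. A \emph{matrix random walk} on $\G$ is a sequence of normal unital completely positive maps $\mu_k:\LI\oten M_{n_{k+1}}\to M_{n_k}$. Its \emph{Poisson boundary} is the module of bounded sequences $y_k\in\LI\oten M_{n_k}$ with
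$$y_k=(\id\ten\mu_k)(\Gamma\ten\id)(y_{k+1}),\qquad k\geq1.$$

\begin{thm}\label{t:main}
Let $\G$ be a second countable locally compact quantum group acting on a von Neumann algebra $M$ with separable predual. The following conditions are equivalent:
\begin{enumerate}
\item $M$ is an injective operator $\LO$-module;
\item $M$ is isomorphic to the Poisson boundary of a matrix random walk on $\G$;
\item the stabilization of $M$ is of regular product type.
\end{enumerate}
\end{thm}

Thus a single model, the infinite tensor power of the regular representation, produces every injective action up to stabilization. No amenability, unimodularity or regularity of $\G$ is assumed. The action need not be ergodic, outer or integrable, and $M$ need not be a factor. When $M$ is properly infinite, the stabilization can be replaced by a cocycle perturbation (Corollary \ref{c:cocycle}).

Several special cases and relatives of Theorem \ref{t:main} are known. For the trivial group, $(1)\Leftrightarrow(3)$ is the properly infinite case of the theorem of Connes (see also \cite{Ha}). Our argument does not use that theorem, and it does not reach its finite case. For group actions on measure spaces, the description of amenable actions as Poisson boundaries of matrix-valued walks is due to Connes and Woods \cite{CW}, Elliott and Giordano \cite{EG}, and Adams, Elliott and Giordano \cite{AEG}. The equivalence $(1)\Leftrightarrow(2)$ is its counterpart for non-commutative algebras and quantum groups. For $M=\C$ it is a time-dependent form of the Liouville characterization of amenability \cite{KaV,Ro,KNR}. Product type models have appeared in the classification of particular actions on factors, such as minimal actions of compact Kac algebras with amenable dual \cite{MT}. Vaes \cite{V2} used infinite tensor products of inner actions to construct outer actions.

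The first half of the proof works for general operator modules. Govorov \cite{Go} and Lazard \cite{La} showed that flat modules over a ring are direct limits of finitely generated free modules. We obtain the following analogue, in which $A_+$ is the unitization of $A$ and $T_n$ is the $n\times n$ trace class.

\begin{thm}\label{t:GL}
Let $A$ be a separable completely contractive Banach algebra. A separable left operator $A$-module is flat if and only if it is completely isometrically isomorphic to the direct limit of a sequence
$$A_+\pten T_{n_1}\longrightarrow A_+\pten T_{n_2}\longrightarrow\cdots$$
of completely contractive morphisms.
\end{thm}

Related approximation results for flat Banach modules are due to Aristov \cite{Ar}. A different local characterization of flatness, by exact liftings from topologically finitely presented modules, is stated in \cite[Theorem 4.6]{C2}. Example \ref{ex:Z} shows that it does not hold as stated, and Theorem \ref{t:GL} can serve in its place.

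Our proof combines two classical ideas. The first is Day's convexity argument, which we apply not to an invariant mean but to a projection onto the module. It yields a random walk whose boundary is exactly $M$. The second is the dilation that identifies harmonic elements with the commutant of an infinite tensor product. It goes back to finitely correlated states \cite{FNW,BJKW} and to Izumi's description of Poisson boundaries \cite{Iz}, and the pentagonal relation makes it equivariant. Without a group action, Poisson boundaries have been used to study amenability and to construct finite-dimensional subalgebras in \cite{DP,Z1,Z2}. We claim no novelty for the non-equivariant case.

Section \ref{s:prelim} fixes conventions. Section \ref{s:limits} proves Theorem \ref{t:GL} and the equivalence $(1)\Leftrightarrow(2)$. Section \ref{s:dilation} constructs the dilation, and Section \ref{s:hyper} completes the proof of Theorem \ref{t:main}. Section \ref{s:appl} treats groups and crossed products, and we close with some questions.

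\section{Preliminaries}\label{s:prelim}

\subsection{Operator Modules}

We follow the terminology of \cite{ER,C2}. Let $A$ be a completely contractive Banach algebra. A \emph{morphism} of operator $A$-modules is a completely bounded module map. A module $X$ is \emph{injective} if, whenever $Y\subseteq Z$ are modules, every completely contractive morphism $Y\to X$ extends to a completely contractive morphism $Z\to X$. A left module is \emph{flat} if its dual right module is injective. These properties are called $1$-injectivity and $1$-flatness in \cite{C2}. A map between dual spaces is \emph{normal} if it is weak*-continuous, and \emph{ucp} stands for unital and completely positive.

We use the following standard facts.
\begin{itemize}
\item Complete contractions into $\B(H)$ extend to complete contractions on any larger operator space (Arveson--Wittstock).
\item Unital complete contractions between operator systems are ucp. A unital complete isometry of one $C^*$-algebra onto another is a $*$-isomorphism.
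\item Every complete contraction from a dual operator space $Y$ into $M_n$ is a pointwise limit of normal complete contractions, because $M_n(Y_*)^{**}=M_n(Y^*)$. Every ucp map from a von Neumann algebra into $M_n$ is a pointwise limit of normal ucp maps.
\end{itemize}

\subsection{Quantum Groups and Their Actions}

Throughout, $\G$ is a locally compact quantum group \cite{KuV} which is second countable, meaning that $\LT$ is separable. Its co-product is $\Gamma(x)=W^*(1\ten x)W$, where $W\in\LI\oten\B(\LT)$ is the left fundamental unitary. If $J$ and $\widehat J$ are the modular conjugations of the left Haar weights of $\G$ and $\widehat{\G}$, then
\begin{equation}\label{e:W}
W_{12}W_{13}W_{23}=W_{23}W_{12},\qquad (\widehat J\ten J)W(\widehat J\ten J)=W^*.
\end{equation}

An \emph{action} of $\G$ on a von Neumann algebra $M$ is a normal injective unital $*$-homomorphism $\alpha:M\to\LI\oten M$ with $(\Gamma\ten\id)\alpha=(\id\ten\alpha)\alpha$. It makes $M$ a dual right operator $\LO$-module by $x\cdot a=(a\ten\id)\alpha(x)$. We always assume that $M_*$ is separable.

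A \emph{representation} of $\G$ on $H$ is a unitary $U\in\LI\oten\B(H)$ with $(\Gamma\ten\id)U=U_{13}U_{23}$. It defines an action $\alpha_U(y)=U^*(1\ten y)U$ on $\B(H)$. From now on the leg $\LI$ of a representation has the number $0$. If $U$ and $U'$ are representations on $H$ and $H'$, then $U_{01}U'_{02}$ and $U'_{02}U_{01}$ are representations on $H\ten H'$. The regular representation $W\ten1$ on a space $\LT\ten H$, such as $\E$, is also denoted by $W$.

A \emph{covariant representation} of $(M,\alpha)$ is a pair $(\pi,U)$ on a separable Hilbert space, where $\pi$ is a faithful normal unital representation of $M$, $U$ is a representation of $\G$, and $(\id\ten\pi)\alpha=\alpha_U\circ\pi$. We need the following theorem of Vaes \cite[Sections 3 and 4]{V1}. There is a representation $U^M$ on the standard Hilbert space $L^2(M)$, with modular conjugation $J_M$, such that $(\id,U^M)$ is covariant and
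\begin{equation}\label{e:Vaes}
(\widehat J\ten J_M)U^M(\widehat J\ten J_M)=(U^M)^*.
\end{equation}
(Our $U^M$ is the adjoint of the unitary in \cite{V1}.)

The \emph{stabilization} of $(M,\alpha)$ is $M^s=\B(\E)\oten M$, with the restriction $\alpha^s$ of the action defined by $U^M_{02}W_{01}$. Explicitly,
$$\alpha^s(b\ten x)=W_{01}^*\,b_1\,\alpha(x)_{02}\,W_{01},\qquad b\in\B(\E),\ x\in M.$$

The next lemma is Fell's absorption principle.

\begin{lem}\label{l:Fell}
\begin{enumerate}
\item If $U$ is a representation on $H$, then $U_{12}W_{01}U_{12}^*=W_{01}U_{02}$ as representations on $\LT\ten H$.
\item If $(\pi,U)$ is a covariant representation on $H$, then so is $(1\ten\pi,W_{01}U_{02})$ on $\E\ten H$. Up to unitary equivalence, the latter does not depend on $(\pi,U)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the identity $W_{01}^*U_{12}W_{01}=(\Gamma\ten\id)U=U_{02}U_{12}$, rearranged. By (1), conjugation by $U_{12}^*$ carries the pair in (2) to $((\id\ten(1_{\ell^2}\ten\pi))\alpha,\,W)$ on $\LT\ten(\ell^2\ten H)$. This pair depends only on the unitary equivalence class of $1_{\ell^2}\ten\pi$. That class is the same for all faithful normal representations $\pi$ on separable spaces.
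\end{proof}

\section{Inverse Limits of Co-free Modules}\label{s:limits}

We work in two settings at once.
\begin{enumerate}
\item[(I)] $A$ is a separable completely contractive Banach algebra, $B=A_+$, and $X$ is a dual right $A$-module with separable predual. A map is \emph{admissible} if it is a normal complete contraction.
\item[(II)] $A=B=\LO$, and $X=M$ carries an action $\alpha$ of $\G$. A map is \emph{admissible} if it is normal and ucp.
\end{enumerate}

For a Hilbert space $H$, let $F(H)=\CB(B,\B(H))=(B\pten\B(H)_*)^*$. This is a dual right $A$-module under $(y\cdot a)(b)=y(ab)$. Write $F_n=F(\C^n)$ and $F_\infty=F(\ell^2)$. In (I), the $F_n$ are the finitely co-generated co-free modules of \cite{C2}. In (II), $F(H)=\LI\oten\B(H)$ with the action $\Gamma\ten\id$.

Given a right module $Z$ and a completely bounded linear map $h:Z\to\B(H)$, define
$$\wt h:Z\to F(H),\qquad \wt h(z)(b)=h(z\cdot b).$$
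Then $\wt h$ is a morphism, it depends linearly on $h$, and $\norm{\wt h}_{cb}\leq\norm{h}_{cb}$. If $T$ is a morphism into $Z$, then $\wt{hT}=\wt hT$. If $Z$ is a dual module and $h$ is normal, then $\wt h$ is normal. If moreover the module structure of $Z$ comes from an action $\beta$, then $\wt h=(\id\ten h)\beta$.

\begin{defn}\label{d:chain}
A \emph{chain} is a sequence of admissible maps $\mu_k:F_{n_{k+1}}\to M_{n_k}$, $k\geq1$, with $n_k\in\N$. Put $P_k=\wt{\mu_k}:F_{n_{k+1}}\to F_{n_k}$ and $P_{j,k}=P_j\cdots P_{k-1}$ for $j\leq k$, with $P_{k,k}=\id$. The \emph{limit} of the chain is the weak*-closed submodule
$$\Har=\{(y_k)\mid y_k=P_k(y_{k+1})\text{ for all }k\}$$
of the $\ell^\infty$-product $\prod_kF_{n_k}$.
\end{defn}

In setting (II), a chain is a matrix random walk and its limit is the Poisson boundary. By an \emph{isomorphism} $X\cong\Har$ we mean a surjective, completely isometric, admissible morphism.

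\begin{thm}\label{t:limit}
In either setting, $X$ is injective if and only if it is isomorphic to the limit of a chain.
\end{thm}

We prepare for the proof by fixing a normal completely isometric embedding $X\subseteq\B(\ell^2)$, which exists because $X_*$ is separable. In (II) we take a faithful normal unital representation. Let $\iota:X\to F_\infty$ be given by $\iota(x)(b)=x\cdot b$. It is a completely isometric admissible morphism, and in (II) it equals $\alpha$.

Let $p_m$ be the projection of $\ell^2$ onto $\C^m$, and let $c_m:\B(\ell^2)\to M_m$ be the compression. Composition with $c_m$ is an admissible morphism $C_m:F_\infty\to F_m$, which maps the unit ball onto the unit ball. Put
$$t_m=C_m\iota=\wt{c_m|_X}:X\to F_m.$$
Viewing $F_m$ as a corner of $F_\infty$, we have $C_m(y)\to y$ weak* for every $y\in F_\infty$. Hence
\begin{equation}\label{e:norming}
\lim_m\norm{t_m(x)}=\norm{x},\qquad x\in M_r(X),\ r\in\N.
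\end{equation}

\begin{lem}\label{l:dense}
For $n\in\N$, the set
$$\mathcal K=\{\mu C_m\mid m>n,\ \mu:F_m\to M_n\text{ admissible}\}$$
is convex. Its pointwise closure contains every complete contraction $F_\infty\to M_n$ in setting (I), and every ucp map $F_\infty\to M_n$ in setting (II).
\end{lem}

\begin{proof}
For $m\leq m'$, the map $C_m$ factors through $C_{m'}$ by an admissible map. So $\mathcal K$ is an increasing union of convex sets.

By the density facts in Section \ref{s:prelim}, it suffices to approximate an admissible map $\nu:F_\infty\to M_n$. In (I), take $\mu_m=\nu|_{F_m}$. In (II), take
$$\mu_m(y)=\nu(y)+\theta_m(y)\,\nu(1\ten(1-p_m)),\qquad y\in F_m,$$
where $\theta_m$ is any normal state on $F_m$. These maps are admissible, and $\mu_mC_m\to\nu$ pointwise since $\nu$ is normal.
\end{proof}

The next lemma is the only place where injectivity of $X$ is used. Its second estimate says that, as far as the functionals in $S$ can tell, $\wt\mu$ produces nothing beyond what $X$ already produces.

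\begin{lem}\label{l:Day}
Suppose that $X$ is injective. Let $n\in\N$, let $S\subseteq(F_n)_*$ be finite, and let $\ep>0$. There exist $m>n$ and an admissible map $\mu:F_m\to M_n$ such that
$$\norm{\wt\mu\,t_m-t_n}_{cb}<\ep\qquad\text{and}\qquad\norm{\omega\circ\wt\mu}<\norm{\omega\circ t_n}+\ep,\quad\omega\in S.$$
\end{lem}

\begin{proof}
By injectivity, there is a completely contractive morphism $E:F_\infty\to X$ with $E\iota=\id_X$. In (II) it is unital, and hence ucp. Put $f=c_n|_X$, so that $t_n=\wt f$. By Lemma \ref{l:dense}, there is a net $(\kappa_i)$ in $\mathcal K$ converging pointwise to $fE$.

Consider the Banach space
$$V=M_n(X_*)\oplus\bigoplus_{\omega\in S}(F_\infty)_*,$$
where $M_n(X_*)$ is the space of normal maps $X\to M_n$ with the completely bounded norm. Define an affine map $v:\mathcal K\to V$ by
$$v(\kappa)=\big(\kappa\iota-f,\ (\omega\circ\wt\kappa)_{\omega\in S}\big).$$
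The first coordinate of $v(\kappa_i)$ tends weakly to $fE\iota-f=0$. Each $\omega\in S$ is a finite sum $\sum_lb_l\ten\rho_l$ with $b_l\in B$ and $\rho_l\in T_n$. Since $E$ is a module map, for $y\in F_\infty$ we get
$$\omega(\wt{\kappa_i}(y))=\sum_l\rho_l(\kappa_i(y\cdot b_l))\longrightarrow\sum_l\rho_l\big(f(E(y)\cdot b_l)\big)=\omega(t_n(E(y))).$$
Therefore $v(\kappa_i)$ converges weak* in $V^{**}$ to $(0,(\omega\circ t_n\circ E)_{\omega\in S})$.

Now $\norm{\omega\circ t_n\circ E}\leq\norm{\omega\circ t_n}$. By Goldstine's theorem, this limit lies in the weak* closure of the convex set
$$D=\{(0,(\eta_\omega)_{\omega\in S})\in V\mid\norm{\eta_\omega}\leq\norm{\omega\circ t_n}\text{ for all }\omega\in S\}.$$
So $0$ is in the weak closure of the convex set $v(\mathcal K)-D\subseteq V$, and hence in its norm closure. This gives $\kappa=\mu C_m\in\mathcal K$ with
$$\norm{\mu t_m-f}_{cb}<\ep\qquad\text{and}\qquad\norm{\omega\circ\wt\kappa}<\norm{\omega\circ t_n}+\ep,\quad\omega\in S.$$
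The first estimate of the lemma follows because $\wt\mu\,t_m-t_n=(\mu t_m-f)^{\sim}$. The second follows because $\wt\kappa=\wt\mu\,C_m$ and $C_m$ maps the unit ball onto the unit ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit}]
Suppose that $X$ is injective. We construct a chain by induction, starting from $n_1=1$. Each time an integer $n_j$ is chosen, we fix a dense sequence $(\omega_{j,i})_{i\geq1}$ in the separable space $(F_{n_j})_*$. Given $n_1,\dots,n_k$ and $\mu_1,\dots,\mu_{k-1}$, apply Lemma \ref{l:Day} with $n=n_k$, $\ep=2^{-k}$ and
$$S=\{\omega_{j,i}\circ P_{j,k}\mid i,j\leq k\}.$$
We obtain $n_{k+1}>n_k$ and $\mu_k$ such that
\begin{align}
\norm{P_kt_{n_{k+1}}-t_{n_k}}_{cb}&<2^{-k},\label{e:a}\\
\norm{\omega_{j,i}\circ P_{j,k+1}}&<\norm{\omega_{j,i}\circ P_{j,k}t_{n_k}}+2^{-k},\qquad i,j\leq k.\label{e:b}
\end{align}

By \eqref{e:a}, the limit $g_j=\lim_kP_{j,k}t_{n_k}$ exists in the completely bounded norm. Each $g_j:X\to F_{n_j}$ is an admissible morphism, and
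$$P_jg_{j+1}=g_j,\qquad\norm{g_j-t_{n_j}}_{cb}\leq2^{1-j}.$$
Hence $g=(g_j)_j$ is an admissible morphism from $X$ into $\Har$. By \eqref{e:norming}, it is a complete isometry.

To see that $g$ is onto, let $y=(y_j)\in\Har$ with $\norm y\leq1$. For $\omega=\omega_{j,i}$ and $k\geq i,j$, inequality \eqref{e:b} gives
$$|\omega(y_j)|=|\omega(P_{j,k+1}(y_{k+1}))|\leq\norm{\omega\circ P_{j,k}t_{n_k}}+2^{-k}.$$
Letting $k\to\infty$ and using density, we find
\begin{equation}\label{e:c}
|\omega(y_j)|\leq\norm{\omega\circ g_j},\qquad\omega\in(F_{n_j})_*,\ j\geq1.
\end{equation}
The subspaces $\{\omega\circ g_j\mid\omega\in(F_{n_j})_*\}$ of $X_*$ increase with $j$, because $\omega\circ g_j=(\omega\circ P_j)\circ g_{j+1}$. Also $\omega(y_j)=(\omega\circ P_j)(y_{j+1})$. So by \eqref{e:c}, the rule $\omega\circ g_j\mapsto\omega(y_j)$ is a well-defined contractive functional on their union. Any Hahn--Banach extension is an element $x\in X$ with $g_j(x)=y_j$ for all $j$.

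Conversely, let $\Har$ be the limit of a chain. Let $Y\subseteq Z$ be modules, and let $\varphi=(\varphi_k):Y\to\Har$ be a completely contractive morphism. Extend $\mu_k\varphi_{k+1}:Y\to M_{n_k}$ to a complete contraction $h_k$ on $Z$. The morphism $\wt{h_k}:Z\to F_{n_k}$ then extends $P_k\varphi_{k+1}=\varphi_k$. Fix a free ultrafilter $\mathcal U$ on $\N$, and put
$$\psi_j(z)=\text{weak*-}\lim_{k\to\mathcal U}P_{j,k}\wt{h_k}(z),\qquad z\in Z.$$
The maps $P_j$ and the module actions are normal. Therefore $(\psi_j):Z\to\Har$ is a completely contractive morphism, and it extends $\varphi$.
\end{proof}

In setting (II) this is the equivalence $(1)\Leftrightarrow(2)$ of Theorem \ref{t:main}.

\begin{proof}[Proof of Theorem \ref{t:GL}]
In setting (I), every admissible morphism $P:F_m\to F_n$ equals $\wt\mu$ for the admissible map $\mu(y)=P(y)(1)$. So, by taking pre-adjoints, chains correspond to sequences of completely contractive morphisms $A_+\pten T_{n_k}\to A_+\pten T_{n_{k+1}}$. The direct limit of such a sequence is the quotient of the $\ell^1$-sum by the closed span of the connecting relations \cite[Section 2.3]{C2}. Its dual is $\Har$, with the weak* topology of the product. Now apply Theorem \ref{t:limit} to the dual of the given module and take pre-adjoints.
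\end{proof}

\begin{example}\label{ex:Z}
Let $A=\ell^1(\Z)$, and let $\C$ be the trivial module. It is flat, since an invariant mean exhibits its dual as a retract of the injective module $A_+^*$. It is also topologically finitely presented in the sense of \cite{C2}, since the kernel of the augmentation $A_+\to\C$ is the closure of $A_+(1-\delta_1)$. However, every morphism $\C\to A_+$ is zero. Indeed, if $b\in A_+$ and $\delta_1b=b$, then $b$ is a translation invariant element of $\ell^1(\Z)$.

Two conclusions follow. First, every normal morphism $M_n(A_+^*)\to\C$ is zero, so the injective module $\C$ is not semi-discrete. Second, the identity of $\C$ does not lift through $A_+\to\C$, so $\C$ fails the local lifting property of \cite[Definition 4.1]{C2}. As $A$ is the predual of a von Neumann algebra, this contradicts \cite[Theorem 4.6]{C2}. The gap is in the proof of \cite[Proposition 4.3]{C2}, which dualizes an exact sequence whose last map need not have closed range. We do not use these two results.
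\end{example}

\section{Dilation of Matrix Random Walks}\label{s:dilation}

Let $\iota_1,\iota_2,\dots$ be normal unital $*$-homomorphisms from $\B(\E)$ into a von Neumann algebra, with commuting ranges. We write
$$B_k=\iota_k(\B(\E)),\qquad B_{[k]}=B_1\vee\dots\vee B_k,\qquad W^{(k)}=(\id\ten\iota_k)(W).$$
Each $B_{[k]}$ is a type I factor isomorphic to $\B(\E^{\ten k})$.

\begin{defn}\label{d:tail}
A covariant representation $(\pi,U)$ of $(M,\alpha)$ on $K$ is a \emph{tail representation} if there are $\iota_k:\B(\E)\to\B(K)$ as above whose ranges generate $\pi(M)'$, such that for every $k$,
\begin{equation}\label{e:tail}
U(1\ten b)U^*=(W^{(1)}\cdots W^{(k)})(1\ten b)(W^{(1)}\cdots W^{(k)})^*,\qquad b\in B_{[k]}.
\end{equation}
\end{defn}

Let us unpack this definition. For each $k\geq0$ we can write $K=\E^{\ten k}\ten K_{k+1}$, with $B_{[k]}'=1\ten\B(K_{k+1})$, and then $K_k=\E\ten K_{k+1}$. Condition \eqref{e:tail} says that
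\begin{equation}\label{e:split}
U=W^{(1)}\cdots W^{(k)}\,U^{(k+1)}
\end{equation}
for a unitary $U^{(k+1)}\in\LI\oten\B(K_{k+1})$. Applying $\Gamma\ten\id$ to \eqref{e:split} shows that $U^{(k+1)}$ is a representation, and $U^{(k)}=W_{01}U^{(k+1)}_{02}$ on $\E\ten K_{k+1}$. The factor $B_{[k]}'$ is invariant under $\alpha_U$, which restricts on it to the action defined by $U^{(k+1)}$. Finally,
$$\pi(M)=\bigcap_kB_{[k]}'.$$

\begin{prop}\label{p:dilate}
If $M$ is isomorphic to the Poisson boundary of a matrix random walk on $\G$, then $(M,\alpha)$ has a tail representation.
\end{prop}

\begin{proof}
Let $(\mu_k)$ be the walk, with Markov operators $P_k$ and boundary $\Har$. By Stinespring's theorem and the structure of normal representations, there are isometries $V_k:\C^{n_k}\to\ell^2\ten\LT\ten\C^{n_{k+1}}$ with $\mu_k(y)=V_k^*(1\ten y)V_k$. Put $H_k=\LT\ten\C^{n_k}$, with the regular representation, and define an isometry
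$$R_k=W_{12}(1\ten V_k):H_k\longrightarrow\LT\ten\ell^2\ten\LT\ten\C^{n_{k+1}}=\E\ten H_{k+1}.$$
Here the legs $1$ and $2$ are the two copies of $\LT$. These isometries have two properties.

First, the pentagonal relation $W_{01}W_{02}W_{12}=W_{12}W_{01}$ gives
\begin{equation}\label{e:intertwine}
W_{01}W_{02}(1\ten R_k)=(1\ten R_k)W_{01}.
\end{equation}
Second, consider the map $\Phi_k(y)=R_k^*(1_\E\ten y)R_k$ from $\B(H_{k+1})$ to $\B(H_k)$. Since the first leg of $W$ lies in $\LI$, the range of $\Phi_k$ lies in $\LI\oten M_{n_k}$. Since $W$ implements $\Gamma$, the restriction of $\Phi_k$ to $\LI\oten M_{n_{k+1}}$ is $P_k$. Consequently,
\begin{equation}\label{e:harm}
\Har=\Big\{(y_k)\in\prod_k\B(H_k)\ \Big|\ y_k=\Phi_k(y_{k+1})\text{ for all }k\Big\}.
\end{equation}

Let $K_j$ be the Hilbert space direct limit of the sequence
$$H_j\xrightarrow{\ R_j\ }\E\ten H_{j+1}\xrightarrow{\ 1\ten R_{j+1}\ }\E\ten\E\ten H_{j+2}\longrightarrow\cdots,$$
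and let $S_j:H_j\to K_j$ be the canonical isometry. Then $K_j=\E\ten K_{j+1}$ and $S_j=(1\ten S_{j+1})R_j$. Give each term of the sequence the product of the regular representations of its tensor factors, taken from left to right. By \eqref{e:intertwine}, the connecting maps are intertwiners. We therefore get representations $U^{(j)}$ on $K_j$ with
$$U^{(j)}=W_{01}U^{(j+1)}_{02},\qquad U^{(j)}(1\ten S_j)=(1\ten S_j)W.$$
Put $K=K_1$ and $U=U^{(1)}$, and let $\iota_k$ be the inclusion of $\B(\E)$ on the $k$th tensor factor of $K=\E^{\ten k}\ten K_{k+1}$. Then \eqref{e:split} holds. The algebra $N=\bigcap_kB_{[k]}'$ is invariant under $\alpha_U$, because each $B_{[k]}'$ is. It remains to identify $N$ with $M$.

For $z\in N$, write $z=1\ten z_k$ with $z_k\in\B(K_k)$, and put $y_k=S_k^*z_kS_k$. From $z_k=1_\E\ten z_{k+1}$ we get $y_k=\Phi_k(y_{k+1})$. By \eqref{e:harm}, the formula $\theta(z)=(y_k)$ defines a ucp map $\theta:N\to\Har$. The subspaces
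$$L_k=\E^{\ten(k-1)}\ten S_kH_k$$
increase and have dense union in $K$, and the compression of $z$ to $L_k$ is $1\ten y_k$. Hence $\theta$ is a complete isometry.

Conversely, let $(y_k)\in\Har$. The operators $1\ten y_k$ on $L_k$ are uniformly bounded, and each is the compression of the next. So they are the compressions of a single $z\in\B(K)$. For $k>j$, the subspace $L_k$ reduces $B_j$, and $1\ten y_k$ commutes with $B_j$ on it. Therefore $z\in N$, and $\theta$ is onto.

The map $\theta$ is also a module map, since for $z\in N$,
$$(1\ten S_k)^*(U^{(k)})^*(1\ten z_k)U^{(k)}(1\ten S_k)=W^*(1\ten y_k)W=(\Gamma\ten\id)(y_k).$$
Composing the given isomorphism $M\cong\Har$ with $\theta^{-1}$, we obtain a unital complete isometry $\pi$ of $M$ onto $N$. It is thus a $*$-isomorphism. As $\pi$ is a module map, $(\id\ten\pi)\alpha=\alpha_U\circ\pi$. Since $\pi(M)'=\bigvee_kB_k$, the pair $(\pi,U)$ is a tail representation.
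\end{proof}

\begin{prop}\label{p:tailinj}
If $(M,\alpha)$ has a tail representation, then $M$ is an injective $\LO$-module. It is also an injective von Neumann algebra.
\end{prop}

\begin{proof}
Use the notation following Definition \ref{d:tail}, and identify $M$ with the submodule $\bigcap_kB_{[k]}'$ of $(\B(K),\alpha_U)$. Let $Y\subseteq Z$ be modules, and let $\varphi:Y\to M$ be a completely contractive morphism.

Fix $k\geq1$ and write $U'=U^{(k+1)}$. Regard $\varphi$ as a morphism into $B_{[k]}'=\B(K_{k+1})$, and extend it to a complete contraction $h:Z\to\B(K_{k+1})$. Then
$$\wt h:Z\to\LI\oten\B(K_{k+1})$$
is a completely contractive morphism extending $\alpha_{U'}\circ\varphi$. Define
$$\Lambda:\LI\oten\B(K_{k+1})\to\B(\LT\ten\ell^2\ten K_{k+1})=B_{[k-1]}'$$
by sending $y$ to $U'yU'^*$, acting trivially on the factor $\ell^2$. By Lemma \ref{l:Fell}(1), $\Lambda$ is a morphism. Moreover, $\Lambda(\alpha_{U'}(z))=1_\E\ten z$. Thus $\psi_k=\Lambda\wt h$ is a completely contractive morphism $Z\to B_{[k-1]}'$ which extends $\varphi$.

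The algebras $B_{[k]}'$ decrease to $M$. So any point-weak* cluster point of $(\psi_k)$ is a completely contractive morphism $Z\to M$ extending $\varphi$. The same cluster point argument, applied to the maps $h$, shows that $M$ is an injective von Neumann algebra.
\end{proof}

\section{Hyperfiniteness}\label{s:hyper}

\begin{defn}\label{d:product}
An action $\beta$ of $\G$ on a von Neumann algebra $Q$ is of \emph{regular product type} if there are normal unital $*$-homomorphisms $\iota_k:\B(\E)\to Q$, whose ranges commute and generate $Q$, such that for every $k$,
\begin{equation}\label{e:product}
\beta(z)=(W^{(k)}\cdots W^{(1)})^*(1\ten z)(W^{(k)}\cdots W^{(1)}),\qquad z\in B_{[k]}.
\end{equation}
\end{defn}

In particular, $Q$ is then generated by an increasing sequence of invariant type I subfactors. The use of the regular representation at every step is essential. For instance, the stabilization of the trivial action on $\C$ is always an inner action on a type I factor. By Theorem \ref{t:main}, it is of regular product type only when the module $\C$ is injective, which fails for non-amenable groups.

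\begin{prop}\label{p:conj}
The action $(M,\alpha)$ has a tail representation if and only if $(M^s,\alpha^s)$ is of regular product type.
\end{prop}

\begin{proof}
On $\E\ten L^2(M)$, consider the covariant representation
$$\sigma(x)=1\ten x,\qquad U^\circ=W_{01}U^M_{02}.$$
Suppose that $(\pi,U)$ is a tail representation. Then $K=\E\ten K_2$, $U=W_{01}U^{(2)}_{02}$ and $\pi=1\ten\pi_2$, where $(\pi_2,U^{(2)})$ is covariant. By Lemma \ref{l:Fell}(2), $(\pi,U)$ is unitarily equivalent to $(\sigma,U^\circ)$. So a tail representation exists if and only if $(\sigma,U^\circ)$ is one.

Let $J_\E$ be the tensor product of $J$ with complex conjugation on $\ell^2$. Let $\hat\jmath$, $j_\E$ and $j$ denote conjugation by $\widehat J$, $J_\E$ and $J_\E\ten J_M$, respectively. These maps are antilinear, multiplicative and involutive, and they preserve adjoints. The map $j$ carries $\sigma(M)'=\B(\E)\oten M'$ onto $M^s$. By \eqref{e:W} and \eqref{e:Vaes},
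$$(\hat\jmath\ten j)(U^\circ)=W_{01}^*(U^M_{02})^*=(U^M_{02}W_{01})^*.$$
Hence
\begin{equation}\label{e:j1}
(\hat\jmath\ten j)\big(U^\circ(1\ten b)(U^\circ)^*\big)=\alpha^s(j(b)),\qquad b\in\sigma(M)'.
\end{equation}

The formula $\iota_k'=j\circ\iota_k\circ j_\E$ gives a bijection between commuting generating sequences $(\iota_k)$ for $\sigma(M)'$ and commuting generating sequences $(\iota_k')$ for $M^s$. Write $W'^{(k)}=(\id\ten\iota_k')(W)$. Since $(\hat\jmath\ten j_\E)(W)=W^*$, we have $(\hat\jmath\ten j)(W^{(k)})=(W'^{(k)})^*$. Therefore
\begin{equation}\label{e:j2}
(\hat\jmath\ten j)(W^{(1)}\cdots W^{(k)})=(W'^{(k)}\cdots W'^{(1)})^*.
\end{equation}
By \eqref{e:j1} and \eqref{e:j2}, the map $\hat\jmath\ten j$ transforms \eqref{e:tail} for $U^\circ$ and $(\iota_k)$ into \eqref{e:product} for $\alpha^s$ and $(\iota_k')$, and conversely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
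$(1)\Rightarrow(2)$ is Theorem \ref{t:limit} in setting (II). $(2)\Rightarrow(3)$ follows from Propositions \ref{p:dilate} and \ref{p:conj}. $(3)\Rightarrow(1)$ follows from Propositions \ref{p:conj} and \ref{p:tailinj}.
\end{proof}

Recall that an \emph{$\alpha$-cocycle} is a unitary $u\in\LI\oten M$ with $(\Gamma\ten\id)(u)=(1\ten u)(\id\ten\alpha)(u)$. In that case $\Ad(u)\circ\alpha$ is again an action.

\begin{cor}\label{c:cocycle}
Let $M$ be properly infinite, with separable predual, and injective as an $\LO$-module. Then there is an $\alpha$-cocycle $u$ such that $\Ad(u)\circ\alpha$ is of regular product type.
\end{cor}

\begin{proof}
Choose isometries $s_i\in M$ with $\sum_is_is_i^*=1$, indexed by an orthonormal basis of $\E$. Then $\gamma(e_{ij}\ten x)=s_ixs_j^*$ defines a $*$-isomorphism $\gamma:\B(\E)\oten M\to M$. The unitary $v=\sum_i(1\ten s_i)\alpha(s_i^*)$ is an $\alpha$-cocycle, and
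$$v\,\alpha(s_ixs_j^*)\,v^*=(1\ten s_i)\alpha(x)(1\ten s_j^*).$$
So $\gamma$ identifies $\Ad(v)\circ\alpha$ with the amplified action $b\ten x\mapsto b_1\alpha(x)_{02}$. The unitary $W_{01}^*$ is a cocycle for the amplified action, and it perturbs that action to $\alpha^s$. Take $u=(\id\ten\gamma)(W_{01}^*)\,v$ and apply Theorem \ref{t:main}.
\end{proof}

By \cite[Theorem 5.1]{C1}, $\LI$ is an injective $\LO$-module if and only if $\widehat{\G}$ is amenable. We obtain the following description of the quantum group injectivity that motivated \cite{C2}.

\begin{cor}\label{c:amen}
Let $\G$ be a second countable locally compact quantum group. The following conditions are equivalent:
\begin{enumerate}
\item $\widehat{\G}$ is amenable;
\item $(\LI,\Gamma)$ is the Poisson boundary of a matrix random walk on $\G$;
\item the stabilization of $(\LI,\Gamma)$ is of regular product type.
\end{enumerate}
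\end{cor}

\section{Dynamical Systems and Crossed Products}\label{s:appl}

Let $(M,G,\alpha)$ be a $W^*$-dynamical system over a locally compact group. It is \emph{amenable} if there is a $G$-equivariant conditional expectation of $L^\infty(G)\oten M$ onto $1\ten M$, for the diagonal action. The crossed product $G\bar\ltimes M$ carries the dual co-action, which is an action of the quantum group $\widehat G$ and makes it an $A(G)$-module. Bearden and Crann proved that, when $M$ is an injective von Neumann algebra, three conditions are equivalent: amenability of the system, $L^1(G)$-injectivity of $M$, and $A(G)$-injectivity of $G\bar\ltimes M$ \cite[Proposition 5.1 and Theorem 5.2]{BC}.

\begin{thm}\label{t:groups}
Let $(M,G,\alpha)$ be a $W^*$-dynamical system with $G$ second countable and $M_*$ separable. Put $\E=L^2(G)\ten\ell^2$. The following conditions are equivalent:
\begin{enumerate}
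\item $M$ is injective and $(M,G,\alpha)$ is amenable;
\item $\B(\E)\oten M$ is generated by a sequence of commuting type I subfactors, invariant under $\Ad(\lambda\ten1)\ten\alpha$, on each of which the action is conjugate to $\Ad(\lambda\ten1)$;
\item $M$ is injective, and the stabilization of the dual co-action on $G\bar\ltimes M$ is of regular product type.
\end{enumerate}
\end{thm}

\begin{proof}
For a group, $W$ is the function $s\mapsto\lambda_s$, and the stabilized action is $s\mapsto\Ad(\lambda_s\ten1)\ten\alpha_s$. The unitaries $W^{(k)}$ commute with each other, and \eqref{e:product} says that each $\iota_k$ is equivariant. So (2) is condition (3) of Theorem \ref{t:main}. By Propositions \ref{p:conj} and \ref{p:tailinj}, it implies that $M$ is an injective von Neumann algebra. Now $(1)\Leftrightarrow(2)$ follows from Theorem \ref{t:main} for $G$ and the result of Bearden and Crann. Likewise, $(1)\Leftrightarrow(3)$ follows from Theorem \ref{t:main} for $\widehat G$.
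\end{proof}

Condition (3) adds hyperfiniteness to the equivalence of injectivity and semi-discreteness for crossed products in \cite[Theorem 6.2]{C2}.

\begin{remark}
Every action of an amenable group is amenable. So Corollary \ref{c:cocycle} applies to every action of a second countable amenable group on a properly infinite injective von Neumann algebra with separable predual. For example, every flow on such an algebra has a cocycle perturbation which is an infinite tensor product of inner flows on a weak*-dense subalgebra. In general no invariant normal state exists, as trace-scaling flows show, so the closure cannot always be taken with respect to an invariant product state.
\end{remark}

\section{Outlook}

Theorem \ref{t:main} is a statement about stabilized actions, and stabilization destroys finiteness. We do not know a corresponding description of trace-preserving injective actions on finite von Neumann algebras. Such a description would contain the finite case of the theorem of Connes.

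Different matrix random walks can have the same boundary. The proof of Theorem \ref{t:limit} suggests comparing two such walks by an approximate intertwining of their chains. It would be interesting to extract computable invariants of injective actions in this way.

\end{document}
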